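\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Price's law for finite energy waves]{Price's law for finite energy waves on Lipschitz nonstationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metcalfe, Tataru and Tohaneanu proved that local energy decay implies Price's law on smooth nonstationary asymptotically flat backgrounds, for data with a large unspecified number of derivatives. We prove the $t^{-3}$ local decay rate for Lipschitz metrics and finite energy data, with no loss of derivatives. If trapping causes a loss of $\ell$ derivatives in the local energy estimate, then Price's law holds with any loss greater than $3\ell$. The factor $3$ is optimal, and so is the bound we impose on the scaling derivative of the metric.
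\end{abstract}

\maketitle

\section{Introduction}

Price's law \cite{Pr} predicts that linear waves on a black hole background decay like $t^{-3}$ on bounded sets. It was proved for Schwarzschild in \cite{DSS}, and by Tataru \cite{Ta} for stationary asymptotically flat space-times which satisfy local energy decay. Metcalfe, Tataru and Tohaneanu \cite{MTT} then removed the stationarity assumption.

The proof in \cite{MTT} is an iteration in which every step consumes vector fields. The metric is therefore taken to be smooth, and the data lie in $H^m$ for a large $m$ which is not computed. Local energy decay, on the other hand, is a statement about finite energy solutions, and it makes sense for Lipschitz metrics. Our aim is to show that it implies Price's law at this same level of regularity, and to determine how many derivatives are needed when there is trapping.

\subsection{Notations and the regularity of the metric}
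We write $x=r\omega\in\R^3$, $\Box=-\pa_t^2+\Delta$, $\nabla=\nabla_{t,x}$ and $\phi[t]=(\phi(t),\pa_t\phi(t))$. Let $Z$ be the family consisting of the translations $\pa$, the rotations $\Omega$ and the scaling field $S=t\pa_t+r\pa_r$. We set
\[
a\in S^Z_j(r^{-p})\iff |Z^Ia|\ls\la r\ra^{-p}\ \text{ a.e., for } |I|\le j .
\]
Fix an integer $k\ge0$. We consider the problem
\begin{equation}\label{P}
P\phi=f,\qquad P=\Box+g^\omega\Delta_\omega+\pa_\alpha h^{\alpha\beta}\pa_\beta+V,\qquad V=V_0+\pa_\alpha b^\alpha,
\end{equation}
with data at $t=0$. The coefficients are real, $h$ is symmetric, and
\begin{equation}\label{coef}
h\in S^Z_{k+1}(r^{-2}),\qquad V_0,\ b\in S^Z_{k+1}(r^{-3}),\qquad g^\omega=r^{-3}\mu(r).
\end{equation}
Here $\mu$ is smooth, vanishes for $r\le2$, and $|\mu^{(j)}|\ls_j r^{-j}$ for $j\ge1$. When $k=0$ the metric is merely Lipschitz, and only one vector field is applied to it.

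We assume that the principal part of $P$ is uniformly Lorentzian and that the slices $t=const$ are uniformly space-like. As in \cite{MTT} there are two choices for the spatial domain $\cO$.

\smallskip
{\bf Case A:} $\cO=\R^3$.

{\bf Case B:} $\cO=\{r>R_0\}$, and the lateral boundary is outgoing space-like.
\smallskip

Standard energy estimates and interpolation show that \eqref{P} is forward well-posed in $H^{\sigma+1}\times H^\sigma$ for real $\sigma\in[0,k]$, uniformly on unit time intervals.

\subsection{Normalized coordinates}
The normal form used in \cite{MTT} is \eqref{P} with $k=\infty$, $b=0$ and $\mu$ bounded. The extra freedom in $b$ and $\mu$ is there for the following reason. Take the tortoise coordinate of the Schwarzschild metric $g_M$ as $r$ near infinity, let $\varrho(r)$ be the area radius, and put $a=r/\varrho$. If $g-g_M\in S^Z_{k+1}(r^{-2})$, then $a|g|^{1/2}\Box_g\,a$ has the form \eqref{P}. In this case
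\[
r^{-2}+g^\omega=(1-2M/\varrho)\varrho^{-2},\qquad \mu=4M\log r+O(1),
\]
and $\pa_\alpha b^\alpha$ is produced by conjugating the rough part of the metric.

\subsection{Local energy decay}
For $f$ vanishing in $t<0$ let $Ef$ be the forward solution of $P\phi=f$. Given $R_1$ we write
\[
K=\cO\cap\{r\le R_1\},\qquad K_n=[n-1,n+1]\times K .
\]

\begin{definition}\label{d:le}
We say that $P$ has local energy decay with loss $\ell=\ell_1+\ell_2$, where $\ell_1,\ell_2\ge0$, if for every $R_1$ the following hold uniformly in $n$:
\begin{align}
\|Ef\|_{H^{\sigma+1}(\R\times K)}&\ls\|f\|_{H^{\sigma+\ell_1}(\R\times\cO)},&&\operatorname{supp}f\subset K_n,\label{le1}\\
\|Ef\|_{H^{\sigma+1}(K_n)}&\ls\|f\|_{H^{\sigma+\ell_2}(\R\times\cO)},&&\operatorname{supp}f\subset\R\times K.\label{le2}
\end{align}
Here $0\le\sigma\le k-\ell_1$, respectively $0\le\sigma\le k-\ell_2$.
\end{definition}

For $k=\ell=0$ both bounds follow from the usual estimate $\|Ef\|_{LE^1}\ls\|f\|_{LE^*}$. The local energy decay property of \cite{MTT} gives $\ell=0$ for all $k$. Their weak local energy decay property gives $\ell_1=1$ and $\ell_2=2$.

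\subsection{The main result}

\begin{theorem}\label{main}
Let $P$ be as above, and assume local energy decay with loss $\ell$. Let $d=0$ if $\ell=0$, and let $d>3\ell$ otherwise. Let $\phi$ solve \eqref{P}, with $\phi[0]$ and $f$ supported in $r\le R_1$, and set
\[
\kappa_\sigma=\|\phi[0]\|_{H^{\sigma+1}\times H^\sigma}+\sup_{n\ge1}n^3\|f\|_{H^\sigma([n-1,n+1]\times\cO)} .
\]

a) For $0\le\sigma\le k-d$ we have
\begin{equation}\label{price}
\|\phi[t]\|_{(H^{\sigma+1}\times H^\sigma)(K)}\ls\kappa_{\sigma+d}\,\la t\ra^{-3}.
\end{equation}

b) If $k\ge4+d$ and $\mu$ is bounded, then for all $t\ge0$ and $x\in\cO$,
\begin{equation}\label{cone}
|\phi(t,x)|\ls\kappa_{4+d}\,\la t\ra^{-1}\la t-r\ra^{-2}.
\end{equation}
If $\mu$ is unbounded, this holds with an extra factor $\log(2+|t-r|)$.
\end{theorem}

The basic case is $k=\ell=0$ and $f=0$. For a Lipschitz metric with local energy decay, and for compactly supported data, it reads
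\[
\|\nabla\phi(t)\|_{L^2(K)}+\|\phi(t)\|_{L^2(K)}\ls\la t\ra^{-3}\|\nabla\phi(0)\|_{L^2}.
\]
With $k=1$ and $\ell=0$ we obtain the pointwise local rate $t^{-3}$ for data in $H^{\frac32+\epsilon}\times H^{\frac12+\epsilon}$, which is what Sobolev embedding requires already at $t=0$. The stationary local energy bounds of \cite{MTT} are not assumed. The optimality statements in the abstract are proved in Section~\ref{s:ex}.

We do not claim that the number $4$ in (b) is optimal. Also, the theorem in \cite{MTT} allows sources which fill the light cone and includes a pointwise gradient bound there. We do not give low regularity versions of these two features.

Let us comment on related work. Looi \cite{Lo} extended \cite{MTT} to general decay rates of the coefficients, assuming only weak local energy decay. The leading term of the tail, which shows that $t^{-3}$ cannot be improved, was found in \cite{AAG,H1} on stationary backgrounds, and by Luk--Oh \cite{LO} and Gajic--Kehrberger \cite{GK} on dynamical ones. Hintz \cite{H2} developed a microlocal theory, with weaker decay rates, for much more general nonstationary operators. All of these works require many derivatives of the coefficients, and those which reach $t^{-3}$ require extra derivatives of the data.

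For smooth static nontrapping metrics, decay rates without loss of derivatives follow from resolvent estimates, see \cite{BH,BB}. For small potentials one can work at low regularity using the positivity of the fundamental solution, see \cite{Sz}. We know of no earlier proof of Price's law in the energy space for nonstationary metrics of the type \eqref{coef}, even smooth ones. The exchange of $\ell$ derivatives for each power of $t$ is analogous to the theorem of Borichev--Tomilov \cite{BT} for semigroups.

The proof applies vector fields to the \emph{pairing} of $\phi$ with a backward finite energy wave. The two derivatives in each commutator are then shared between the two waves, and nothing is lost. The conformal vector field gives the rate $t^{-2}$, and the scaling field gives one more power of $t$. The Huygens principle is used only for the undifferentiated solution, where there is a derivative to spare. Sections~\ref{s:en} and \ref{s:dec} carry this out for an operator which agrees with $P$ near infinity and is flat elsewhere. Local energy decay enters only in Section~\ref{s:glue}.

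\section{Vector fields and weighted energy estimates}\label{s:en}

\subsection{Notations and definitions}
Fix a smooth function $\chi$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For a large dyadic $R$, let $P_R$ be the operator on $\R^+\times\R^3$ obtained by multiplying $\mu,h,V_0,b$ by $\chi(r/R)$. Let $E_R$ be its forward solution operator.

In this section and the next, the coefficients are the truncated ones and implicit constants do not depend on $R$. The bounds for $h,V_0,b$ are preserved, while $|\mu|\ls\log r$ and $|\mu^{(j)}|\ls r^{-j}\log R$ for $j\ge1$. Mollification preserves the $S^Z_{k+1}$ bounds, and our estimates pass to weak limits. We may therefore assume that coefficients and solutions are smooth. We set
\[
P_1=\Box+g^\omega\Delta_\omega+\pa_\alpha h^{\alpha\beta}\pa_\beta .
\]
Until the end of Section~\ref{ss:init} we only use that the coefficients are supported in $r\ge R$ and satisfy
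\begin{equation}\label{unif}
|h|+|\nabla h|+|\Omega h|\ls r^{-2},\qquad |g^\omega|+r|\pa_rg^\omega|\ls r^{-3}\log r .
\end{equation}
We extend the coefficients to $t<0$ by their values at $t=0$. The conditions \eqref{unif} are invariant under translations and reflections in time.

Put $u=t-r$, $v=t+r$ and $L_\pm=\pa_t\pm\pa_r$. The radial speed of light is $1+O(r^{-2})$, so $u$ decreases by at most $O(R^{-1})\le1$ along future causal curves. We always write $\psi=r\phi$, and define
\begin{gather*}
D_\pm\phi=r^{-1}L_\pm\psi,\qquad |\phi|_\Omega=|\phi|+|\Omega\phi|,\\
|D\phi|=|D_-\phi|+|D_+\phi|+r^{-1}|\phi|_\Omega\approx|\nabla\phi|+r^{-1}|\phi|,\\
|\cZ\phi|=u|D_-\phi|+v|D_+\phi|+vr^{-1}|\phi|_\Omega .
\end{gather*}
For $u\ge1$ we have $u|D\phi|+|\phi|_\Omega\ls|\cZ\phi|\le v|D\phi|$. If also $r\ge1$, then $v\ls ur$.

\begin{definition}
A function $\phi$ on $[T_1,T_2]\times\R^3$, possibly vector valued, is admissible if it vanishes for $u\le1$ and
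\[
|P_1\phi|\ls 1_{r\ge R}\big(r^{-2}|D\phi|+r^{-3}\log r\,|\phi|_\Omega\big)+|f|,
\]
where $f$ is supported in $u\ge1$ and $\sup_j\|uv^2f\|_{L^2(|v-j|\le1)}\le1$.
\end{definition}

\subsection{A corrected conformal multiplier}
Let $\dv$ be the divergence with respect to $dt\,dr\,d\omega$. Write $A\cdot B$ for the quadratic form $(A\psi)(B\psi)$, and put
\[
w=r^{-2}+g^\omega,\qquad G=-L_+\cdot L_-+w\sum\Omega\cdot\Omega+h .
\]
Then $rP_1\phi=\dv(Gd\psi)+1_{r\ge R}O(r^{-3})\psi$. For any vector field $X$,
\begin{equation}\label{mult}
-2\dv(Gd\psi)X\psi=\dv\big(G(d\psi,d\psi)X-2X\psi\,Gd\psi\big)-\pi_XG(d\psi,d\psi),
\end{equation}
where $\pi_XG=\mathcal L_XG+(\dv X)G$.

Morawetz's multiplier $X_0=v^2L_++u^2L_-$ from \cite{Mo1} produces an error of size $v^2r^{-2}(L_-\psi)^2$, which we cannot afford. We remove it by adapting $L_+$ to the metric. Conformal energy estimates on smoother nonstationary backgrounds can be found in \cite{OS}.

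Call a quadratic form in $d\psi$ \emph{negligible} if it is supported in $r\ge R$ and its coefficients in the frame $L_+,L_-,r^{-1}\Omega$ have the following sizes: $O(u^2r^{-2})$ for $L_-\cdot L_-$, $O(uvr^{-2})$ for $L_-\cdot r^{-1}\Omega$, and $O(v^2r^{-2})$ for all the others. The letter $N$ stands for any such form.

\begin{lemma}\label{l:id}
In $u\ge1$ there is a vector field $X$ with $r^{-1}|X\psi|\ls v^2|D_+\phi|+u^2|D\phi|$ such that, up to a divergence on the sphere,
\begin{multline}\label{id}
-2\dv(Gd\psi)X\psi=L_-(e_++N)+L_+(e_-+N)\\
+N+1_{r\ge R}\,O(vr^{-3}\log r)|\Omega\psi|^2,
\end{multline}
where
\[
e_+=v^2(L_+\psi)^2+u^2w|\Omega\psi|^2,\qquad e_-=u^2(L_-\psi)^2+v^2w|\Omega\psi|^2 .
\]
\end{lemma}

\begin{proof}
Decompose $h=-W\cdot L_-+h'$. Here $W$ is a combination of $L_-$ and of fields tangent to the spheres, and each term of $h'$ contains either a factor $L_+$ or two tangential factors. By \eqref{unif}, $W$, $\nabla W$ and $[\Omega,W]$ are $O(r^{-2})$. Set
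\[
\tilde L=L_++W,\qquad X=v^2\tilde L+u^2L_- .
\]
Then $G=-\tilde L\cdot L_-+w\sum\Omega\cdot\Omega+h'$. We apply \eqref{mult} to the three terms in turn, using repeatedly that $v\ls ur$.

The current for the first term is exactly $v^2(\tilde L\psi)^2L_-+u^2(L_-\psi)^2\tilde L$, and replacing $\tilde L$ by $L_+$ in it is a negligible change. In the bulk term, the contributions of $\tilde Lv^2$ and $L_-u^2$ to $\mathcal L_X$ and to $\dv X$ cancel. What remains is
\[
\pi_X(\tilde L\cdot L_-)=\big(u^2[L_-,W]-(Wu^2)L_-\big)\cdot L_-+v^2\tilde L\cdot\big([W,L_-]+(\dv W)L_-\big),
\]
which is negligible.

For the second term the current is $w|\Omega\psi|^2X_0$, up to tangential and negligible terms. Its bulk term is
\[
(Xw+w\dv X)\sum\Omega\cdot\Omega+2wv^2\sum[W,\Omega]\cdot\Omega .
\]
The last sum is negligible. Since $X_0r^{-2}+r^{-2}\dv X_0=0$, the first coefficient is $O(vr^{-3}\log r)+O(v^2r^{-4})$, and it vanishes for $r\le R$.

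For $h'$ the current is negligible. The form $\pi_{X_0}h'$ has the same structure as $h'$, with coefficients $O(v^2r^{-2})$, because $[X_0,L_+]$ is a multiple of $L_+$ and $[X_0,\Omega]=0$. Finally $\pi_{v^2W}h'=O(v^2r^{-4})$ is negligible.
\end{proof}

Let $q=e_++e_-+N$ be the energy density in \eqref{id}. For large $R$ we have the pointwise equivalence
\begin{equation}\label{q}
q(d\psi,d\psi)\approx v^2(L_+\psi)^2+u^2(L_-\psi)^2+v^2r^{-2}|\Omega\psi|^2 .
\end{equation}
Set $\cK_T(\phi,\phi')=\int_{t=T}q(d\psi,d\psi')\,dr\,d\omega$. Let $\phi$ be admissible, and let either $\phi'=\phi$ or $P_1\phi'=0$. Polarizing \eqref{id} and integrating, we obtain
\begin{equation}\label{pol}
|\cK_T(\phi,\phi')-\cK_{T_1}(\phi,\phi')|\ls\int_{r\ge R}\cB(\phi,\phi')+\int|f|\big(v^2|D_+\phi'|+u^2|D\phi'|\big).
\end{equation}
The integrals are with respect to $dx\,dt$, and
\begin{multline*}
\cB(\phi,\phi')=r^{-2}|\cZ\phi||\cZ\phi'|+r^{-2}v^2\big(|D_+\phi||D\phi'|+|D\phi||D_+\phi'|\big)\\
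+vr^{-3}\log r\,|\phi|_\Omega|\cZ\phi'| .
\end{multline*}
The boundary terms at $r=0$ cancel, since $e_+=e_-$ there.

\subsection{The conformal energy bound}
On $[T_1,T_2]\times\R^3$ define
\begin{multline*}
\|\phi\|_{\mathcal C}=\sup_t\|\cZ\phi(t)\|_{L^2}+\|\la r\ra^{-\frac34}\cZ\phi\|_{L^2}+\sup_j\|vD_+\phi\|_{L^2(|u-j|\le1)}\\
+\sup_j\big\|u|D_-\phi|+|\phi|_\Omega\big\|_{L^2(|v-j|\le1)} .
\end{multline*}

\begin{proposition}\label{p:conf}
If $R$ is large and $\phi$ is admissible, then $\|\phi\|_{\mathcal C}\ls1+\|\cZ\phi(T_1)\|_{L^2}$.
\end{proposition}

\begin{proof}
Let $Y$ be the sum of $\|\cZ\phi(T_1)\|_{L^2}^2$ and the right side of \eqref{pol} with $\phi'=\phi$, $T=T_2$. We first show that $\|\phi\|_{\mathcal C}^2\ls Y$.

At fixed time,
\[
\int(1+t^2r^{-2})\psi^2\,dr=2\int r^{-1}uv\,\psi\,\pa_r\psi\,dr .
\]
Since $u|\pa_r\psi|\le v|L_+\psi|+u|L_-\psi|$, this identity and \eqref{q} give $\cK_t(\phi,\phi)\approx\|\cZ\phi(t)\|_{L^2}^2$. Thus \eqref{pol} controls the first term in the norm. Integrating $\pa_r(u\psi^2)$ we also obtain
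\begin{equation}\label{trace}
u\,\|\psi(t,r\,\cdot)\|_{L^2(\mathbb S^2)}^2\ls\|\cZ\phi(t)\|_{L^2}^2 .
\end{equation}

Next we use ghost weights, as in \cite{Al}. Multiply \eqref{id} by $\vartheta(u-j)$ or by $\vartheta(v-j)$, where $\vartheta$ is bounded and $\vartheta'=-1_{[-1,1]}$, and integrate. This controls the integral of $e_+$ over $|u-j|\le1$ and that of $e_-$ over $|v-j|\le1$. The integral of $\psi^2$ over the latter set is controlled by integrating $L_-(u\psi^2)=2\psi^2+2u\psi L_-\psi$ and using \eqref{trace} at $t=T_2$.

It remains to treat the second term in the norm. In $r\ge u$ we have $t\le2r$, and it suffices to integrate in time. For $r\le u$ we use \eqref{mult} with
\[
X=u^2(\beta-2)L_+-u^2(\beta+2)L_-,\qquad \beta=1-(1+r)^{-\frac12}.
\]
If $h=0$, the bulk term $-\pi_XG$ equals
\[
\big(u^2\beta'+4u(2-\beta)\big)(L_+\psi)^2+u^2\beta'(L_-\psi)^2+\big(4u(2+\beta)w-2u^2(\beta w)'\big)|\Omega\psi|^2 .
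\]
This dominates $u^2\la r\ra^{-3/2}|\nabla\psi|^2$. The contributions of $h$ and of $\dv(Gd\psi)$ are $O(Y)$, and the boundary terms are $O(\sup_t\|uD\phi(t)\|_{L^2}^2)$. The undifferentiated term follows by integrating $L_+(u^2r^{-1}(1+r)^{-3/2}\psi^2)$. Since $|\cZ\phi|\ls u|D\phi|$ for $r\le u$, the claim is proved.

Now we estimate $Y$. Considering $r\le u$ and $r\ge u$ separately gives
\[
\cB(\phi,\phi)\ls r^{-\frac{15}8}|\cZ\phi|^2+\big(u^{-1}v|D_+\phi|\big)\big(r^{-1}|\cZ\phi|\big).
\]
Its integral over $r\ge R$ is therefore $O(R^{-1/4}\|\phi\|_{\mathcal C}^2)$. Since $\|uvf\|_{L^2}\ls1$, the term containing $f$ is $O(\|\phi\|_{\mathcal C})$. For large $R$ the conclusion follows.
\end{proof}

\section{The decay estimates near infinity}\label{s:dec}

\subsection{An initial decay bound}\label{ss:init}

\begin{proposition}\label{p:two}
Let $R$ be large, let $\phi$ be admissible on $[T_1,T_2]$, and let $T\le T_2$.

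a) If $T_1=1$, so that the data vanish, then for $1\le\rho\le T/20$,
\begin{equation}\label{two}
\|D\phi(T)\|_{L^2(r\le\rho)}\ls\rho^{\frac12}T^{-2}.
\end{equation}
In addition,
\begin{equation}\label{bulk}
\|D\phi(T)\|_{L^2(u\ge2T^{9/10})}\ls T^{-\frac{11}{10}}.
\end{equation}

b) Suppose that $f=0$, that $\phi[T_1]$ is supported in $r\le T_1/2$, and that $\|\nabla\phi(T_1)\|_{L^2}\le T_1^{-1}$. Then for $T\ge4T_1$ and $1\le\rho\le T/20$,
\begin{equation}\label{twob}
\|D\phi(T)\|_{L^2(r\le\rho)}\ls T_1^{\frac38}\rho^{\frac34}T^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
In both cases $\|\phi\|_{\mathcal C}\ls1$. Fix $T\ge2T_1$ and $\rho\ge1$, and put $U=T-2\rho$. We assume either that $\rho\le T/20$, or that we are in case (a) and $U=T^{9/10}$.

\emph{Step 1: Test waves.}
Let $\phi'$ solve $P_1\phi'=0$ or $\Box\phi'=0$ for $t\le T$, with $\phi'[T]$ supported in $r\le2\rho$ and $\|\nabla\phi'(T)\|_{L^2}\le1$. In the reversed time $T+4\rho-t$ the null coordinates are
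\[
u'=T+4\rho-v,\qquad v'=T+4\rho-u .
\]
We have $u'\ge\rho$ on the support of $\phi'$. Proposition~\ref{p:conf}, applied to $\rho^{-1}\phi'$, gives
\begin{multline}\label{test}
\sup_t\big\|u'|D\phi'|+v'|D_-\phi'|+v'r^{-1}|\phi'|_\Omega\big\|_{L^2_x}\\
+\|\la r\ra^{-\frac34}u'D\phi'\|_{L^2}+\|u^{-1}u'D_+\phi'\|_{L^2(u\ge1)}\ls\rho .
\end{multline}
Summing the bounds for $\phi$ and $f$ over the sets $|v-j|\le1$ gives
\begin{equation}\label{flux}
\big\|u'^{-1}\big(u|D_-\phi|+uv^2|f|+|\phi|_\Omega\big)\big\|_{L^2(u'\ge\rho)}\ls\rho^{-\frac12}.
\end{equation}
Together, \eqref{test} and \eqref{flux} imply the transversality bound
\begin{equation}\label{trans}
\int\big(|D_-\phi|+v^2|f|\big)|D_+\phi'|+\int\big(u^2|f|+t^{-\frac78}|\phi|_\Omega\big)|D\phi'|\ls\rho^{\frac12}.
\end{equation}

The interior region will be measured by
\[
\cI=\sup_\Theta\int_{R\le r\le t/40,\ t\le T}t^2r^{-\frac{15}8}|D\phi|\,\Theta ,
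\]
where the supremum is over all $\Theta\ge0$ with
\begin{equation}\label{Theta}
\sup_t\|\Theta(t)\|_{L^2}\le1,\qquad \|r^{-\frac34}(\rho+T-t)\Theta\|_{L^2(1\le r\le(T-t)/2)}\le\rho .
\end{equation}
By \eqref{test}, $|D\phi'|$ satisfies \eqref{Theta} up to a constant.

\emph{Step 2: The conformal pairing.}
We claim that if $P_1\phi'=0$, then
\begin{equation}\label{pair}
|\cK_T(\phi,\phi')|\ls\rho^{\frac12}+T_1\rho T^{-1}+\cI .
\end{equation}
We use \eqref{pol}. On the support of $\phi[T_1]$ we have $u'\ge T/4$, so $|\cK_{T_1}|\ls T_1\rho/T$. The source term is covered by \eqref{trans}, and the region $r\le t/40$ contributes $O(\cI)$. For $r\ge t/40$ we have
\[
\cB(\phi,\phi')\ls t^{-1}|\cZ\phi||D\phi'|+|D_-\phi||D_+\phi'|+t^{-\frac78}|\phi|_\Omega|D\phi'| .
\]
The last two terms are again covered by \eqref{trans}. For the first, note that $u'\ge T/2$ when $r\le t\le T/4$. Its integral is therefore $O(1+\rho T^{-1}\log T)=O(\rho^{1/2})$.

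\emph{Step 3: The Huygens principle.}
We claim that
\begin{equation}\label{huy}
U^2\rho^{-1}\|\phi(T)\|_{L^2(r\le2\rho)}\ls\rho^{\frac12}+\cI .
\end{equation}
Take $\Box\phi'=0$ and $\phi'(T)=0$. Then $\phi'$ is supported in $|v-T|\le2\rho$. This set misses the support of $\phi[T_1]$, and $2t\ge v\ge U$ on its intersection with the support of $\phi$. Put
\[
\Theta=\rho^{-1}\big(|D\phi'|+|\phi'|_\Omega\big).
\]
On the part of its support where $r\le(T-t)/2$ we have $r\le2\rho$, and hence $\Theta\ls|D\phi'|$. So $\Theta$ satisfies \eqref{Theta} up to a constant.

We apply Green's formula for $\Box$, and integrate by parts once in the terms containing $h$ and $g^\omega$. This gives
\[
\rho^{-1}\Big|\int\phi(T)\,\pa_t\phi'(T)\,dx\Big|\ls\rho^{-1}\int|f||\phi'|+\int_{r\ge R}\big(r^{-2}|D\phi|+r^{-\frac{23}8}|\phi|_\Omega\big)\Theta .
\]
Multiply by $U^2$. The part $r\le t/40$ of the last integral contributes $O(\cI)$. What remains is bounded by a multiple of the integral over $t\ge U/2$ of
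\begin{multline*}
t^{-1}|\cZ\phi|\Theta+1_{r\ge t/40}\,\rho^{-1}|D\phi|\big(|D_-\phi'|+r^{-1}|\phi'|_\Omega\big)+t^{-\frac78}|\phi|_\Omega\Theta\\
+\rho^{-1}\big(|D_-\phi|+v^2|f|\big)\big(|D_+\phi'|+|\phi'|\big).
\end{multline*}
Here we have used that $\Omega\phi'$ without a factor $r^{-1}$ arises only from $g^\omega\Delta_\omega$, where it is paired with $\Omega\phi$.

The first two terms give $O(\log(2T/U))=O(\rho^{1/2})$, since $v'\ge r$. The third gives $O(\rho^{1/2})$ by \eqref{flux}. For the fourth, $\psi'$ vanishes where an outgoing ray enters its support, and the ray stays in the support for a time $O(\rho)$. Therefore
\[
\|u^{-1}\phi'\|_{L^2(u\ge1)}\ls\rho\,\|u^{-1}D_+\phi'\|_{L^2(u\ge1)}\ls\rho ,
\]
and \eqref{flux} again gives $O(\rho^{1/2})$. This proves \eqref{huy}.

\emph{Step 4: Recovering the gradient.}
Let $\eta(r)$ be a cutoff supported in $r\le2\rho$. We have
\[
q(d(\eta\psi),d(\eta\psi))=q(d\psi,d(\eta^2\psi))+\psi^2q(d\eta,d\eta).
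\]
Apply \eqref{pair} with $\phi'[T]$ a multiple of $\eta^2\phi[T]$. By \eqref{q}, \eqref{huy} and Hardy's inequality,
\begin{equation}\label{rec}
U^2\|D(\eta\phi)(T)\|_{L^2}\ls\Big(1+\frac TU\,\rho\,\|\eta'\|_{L^\infty}\Big)\big(\rho^{\frac12}+T_1\rho T^{-1}+\cI\big).
\end{equation}
When $\rho\le T/20$ we take $\eta=1-\chi(r/\rho)$, and then the first factor on the right is $O(1)$.

\emph{Step 5: Absorbing $\cI$.}
Put $m(t)=1+T_1\la t-2T_1\ra^{-5/8}$. Let $A$ be the best constant such that
\[
t^2\|D\phi(t)\|_{L^2(r\le\lambda)}\le A\,m(t)\,\lambda^{\frac34},\qquad 2T_1\le t\le T_2,\quad 1\le\lambda\le t/20 .
\]
It is finite. Write $\tau=T-2T_1$. By \eqref{Theta}, the part $t\le2T_1$ of $\cI$ is bounded by a multiple of
\[
T_1\|\la r\ra^{-\frac34}\cZ\phi\|_{L^2}\|r^{-\frac98}\Theta\|_{L^2(T-t\ge\tau,\ r\ge1)}\ls T_1\Big(\frac\rho{\rho+\tau}+\la\tau\ra^{-\frac58}\Big)\ls m(T)\rho^{\frac34}.
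\]

For the rest, let $\Theta_\lambda(t)=\|\Theta(t)\|_{L^2(\lambda\le r\le2\lambda)}$. Splitting the integral at $T-t=4\lambda$, we get from \eqref{Theta}
\begin{equation}\label{L1}
\int\Theta_\lambda\,dt\ls\lambda+\lambda^{\frac34}\rho^{\frac12}\ls\lambda\rho^{\frac12}.
\end{equation}
We claim that also $\int_{2T_1}^Tm\,\Theta_\lambda\,dt\ls m(T)\lambda\rho^{3/4}$. In view of \eqref{L1}, we need only integrate $(m-1)\Theta_\lambda$ over $T-t\ge\tau/2$, and only when $\tau\ge1$. If $\lambda\le\tau/8$, Cauchy--Schwarz gives the bound $T_1\lambda^{3/4}\rho/(\rho+\tau)$. If $\lambda\ge\tau/8$, then $\Theta_\lambda\le1$ gives the bound $T_1\tau^{3/8}$. Both are $O(T_1\tau^{-5/8}\lambda\rho^{3/4})$, which proves the claim.

Summing over dyadic $\lambda\ge R$ with the weights $A\lambda^{3/4}\lambda^{-15/8}$, we find
\[
\cI\ls(1+R^{-\frac18}A)\,m(T)\,\rho^{\frac34}.
\]
By \eqref{rec} this yields $A\ls1+R^{-1/8}A$. Hence $A\ls1$, which proves (b).

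In case (a) we have $m\approx1$, and the part $t\le2T_1$ of $\cI$ is empty. So \eqref{L1} improves the last bound to $\cI\ls\rho^{1/2}$, and \eqref{rec} gives \eqref{two}. Finally take $U=T^{9/10}$, with $\eta=1$ for $r\le T-2U$ and $|\eta'|\ls U^{-1}$. Then \eqref{rec} gives the bound $T^{5/2}U^{-4}$, which is \eqref{bulk}.
\end{proof}

\subsection{Bounds for the scaling derivative}
For the rest of this section $R_1\ge8R$, $s\ge0$, and $\phi=E_Rf$, where $f$ is supported in $|t-s|\le1$, $r\le R_1$. We translate time so that this interval becomes $[R_1+2,R_1+4]$. Then $\phi$ vanishes for $u\le1$, and the scaling field becomes
\begin{equation}\label{S}
S=(t+s')\pa_t+r\pa_r=\tfrac12(v+s')L_++\tfrac12(u+s')L_-,
\end{equation}
with $|s'|\le s_*:=s+2R_1$.

Let $\Phi=(\pa^I\Omega^J\phi)_{|I|+|J|\le k}$. Commuting the equation, and keeping the divergence form, we obtain a system
\begin{equation}\label{sys}
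\mathbf P\Phi:=P_1\Phi+\pa_\alpha(\mathbf A^\alpha\Phi)+\mathbf V\Phi+\mathbf B\Phi=\mathbf f .
\end{equation}
The coefficients are supported in $r\ge R$ and have the following properties.
\begin{itemize}
\item $\mathbf A$ is built from at most $k$ derivatives of $h$, so $|\mathbf A|+|\nabla\mathbf A|+|S\mathbf A|\ls r^{-2}$. It acts only on the components with $|I|\ge1$, and these are bounded by $|\nabla\Phi|$.
\item $\mathbf V=O(r^{-3})$ and $S\mathbf V=O(r^{-3})+\pa_\alpha O(r^{-3})$.
\item $\mathbf B=\sum c\,\Omega+c_0$ comes from $[\pa^I,g^\omega\Delta_\omega]$. Its coefficients are stationary symbols of size $r^{-3}\log r$. It is absent from the equations for the components $\Omega^J\phi$.
\end{itemize}
When $k=0$ we simply have $\Phi=\phi$ and $\mathbf A=\mathbf B=0$.

We normalize $f$ so that $\|\mathbf f\|_{L^2}\le(3R_1)^{-3}$. Then $\Phi$ is admissible. Solutions of the adjoint system obey the same differential inequality. In what follows, implicit constants are independent of $R$, $R_1$ and $s$. We use the incoming slabs and their pieces
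\[
\Sigma_T=\{|v-T|\le1\},\qquad \Sigma_{T,n}=\Sigma_T\cap\{n\le r\le n+1\}.
\]

\begin{lemma}\label{l:S}
For $T\gg s_*$ and $1\le\rho\le T/400$ we have
\begin{gather}
\sum_{n\ge1}n^{-2}\big\||\Phi|+|\nabla\Phi|+|S\Phi|\big\|_{L^2(\Sigma_{T,n})}\ls s_*T^{-2},\label{slab}\\
\|S\Phi(T)\|_{L^2(r\le2\rho)}\ls s_*\rho^{\frac{11}8}T^{-2}.\label{ball}
\end{gather}
\end{lemma}

\begin{proof}
We begin with $\nabla\Phi$. For $n\le T/40$ we use \eqref{two}. For larger $n$ we use $|\nabla\Phi|\ls|D_-\Phi|+T^{-1}|\cZ\Phi|$, together with
\[
\sum_n\|D_-\Phi\|_{L^2(\Sigma_{T,n})}\ls\|uD_-\Phi\|_{L^2(\Sigma_T)}\ls1 .
\]

The other terms are estimated by duality, with two kinds of backward solutions $\Phi'$.
\begin{itemize}
\item[(i)] $\mathbf P^*\Phi'=f'$, where $f'$ is supported in $\bigcup_n\Sigma_{T,n}$ and $\|f'\|_{L^2(\Sigma_{T,n})}\le n^{-2}$. We use the reversed time $t'=T+3-t$ and put $B=1$.
\item[(ii)] $\mathbf P^*\Phi'=0$ and $\Phi'(T)=0$, while $\pa_t\Phi'(T)$ is supported in $r\le2\rho$ and has $L^2$ norm $(4\rho)^{-1}$. We use $t'=T+4\rho-t$ and put $B=\rho^{3/8}$.
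\end{itemize}
In reversed time $\Phi'$ is admissible and has bounded $\mathcal C$ norm. Parts (a) and (b) of Proposition~\ref{p:two}, respectively, give
\begin{equation}\label{back}
\|D\Phi'(t)\|_{L^2(r\le\lambda)}\ls B\lambda^{\frac34}T^{-2},\qquad 0\le t\le T/2,\quad 1\le\lambda\le T/40 .
\end{equation}
In case (i) we have $\la\Phi,f'\ra=\la\mathbf f,\Phi'\ra=O(T^{-2})$. This proves the bound for $\Phi$ in \eqref{slab}.

For $S\Phi$, by Green's formula it suffices to show in both cases that
\[
|\la\mathbf PS\Phi,\Phi'\ra|\ls s_*BT^{-2}.
\]
The operator $\mathbf PS-(S+2)\mathbf P$ has the same form as $\mathbf P-\Box$, with at most one $S$ falling on the coefficients. By \eqref{back}, $\la(S+2)\mathbf f,\Phi'\ra=O(s_*BT^{-2})$. In the remaining terms we move one derivative onto $\Phi'$. We are left to prove
\begin{equation}\label{bil}
\int_{r\ge R}r^{-2}|D\Phi||D\Phi'|+r^{-3}\log r\,|\Phi|_\Omega|\Phi'|_\Omega\ls BT^{-2}.
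\end{equation}

Consider first a dyadic region $r\approx\lambda$ with $\lambda\le T/100$. There we have
\[
\big\||D\Phi|+|\Phi|_\Omega\big\|_{L^1L^2}\ls\lambda,\qquad \big\||D\Phi'|+|\Phi'|_\Omega\big\|_{L^1L^2}\ls\lambda^{\frac54}.
\]
Indeed, for $t\le40\lambda$, respectively $t'\le40\lambda$, we use the first term in the $\mathcal C$ norm. For later times we use $|\cdot|_\Omega\ls\lambda|D\cdot|$, together with \eqref{two} for $\Phi$ and the second term in the $\mathcal C$ norm for $\Phi'$. For $t\le T/2$ we pair the first of these bounds with \eqref{back}. For $t\ge T/2$ we pair the second with \eqref{two}. The contribution of the region to \eqref{bil} is thus bounded by a multiple of
\[
\lambda^{-\frac{15}8}\big(\lambda\cdot B\lambda^{\frac34}+\lambda^{\frac54}\lambda^{\frac12}\big)T^{-2}\ls\lambda^{-\frac18}BT^{-2},
\]
which is summable in $\lambda$.

Now let $r\ge T/100$. All components of $D\Phi$ other than $D_-\Phi$ are $O(T^{-1})$ in $L^\infty L^2$, and so are all components of $D\Phi'$ other than $D_+\Phi'$. As in \eqref{trans}, $\int|D_-\Phi||D_+\Phi'|\ls1$. This takes care of the first term in \eqref{bil}.

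For the second term we split the region once more. Where $u\ge2t^{9/10}$, \eqref{bulk} gives $\int|\Phi|_\Omega|\Phi'|_\Omega\ls T^{9/10}$. Where $u\le2t^{9/10}$, the last term in the $\mathcal C$ norm of $\Phi'$ bounds $|\Phi'|_\Omega$ in $L^2$ by $T^{9/20}$, while $|\Phi|_\Omega$ is $O(T^{1/2})$ in $L^2$. The total contribution is $O(T^{-3}T^{19/20}\log T)$, and \eqref{bil} follows.
\end{proof}

\subsection{The sharp local decay bound}
Let $\cQ_\rho=\{|t-T|\le\rho,\ r\le\rho\}$, and define
\[
e(\rho,T)=\rho^{-2}\|D\Phi\|_{L^2(\cQ_\rho)},\qquad \Lambda(T)=\sum_{n\ge R}n^{-3}\big\||\Phi|+|\nabla\Phi|\big\|_{L^2(\Sigma_{T,n})} .
\]
Let $\Lambda^*(T)$ be the supremum of $\Lambda$ over $[T/2,2T]$. Our next step bounds the local averages of $\Phi$.

\begin{lemma}\label{l:low}
Let $\varphi$ be a smooth function supported in the unit ball of $\R^4$. If $T\gg s_*$, $1\le\rho\le T/1000$ and $p\in\cQ_{2\rho}$, then
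\[
\Big|\int\Phi\,\rho^{-4}\varphi\Big(\frac{\cdot-p}\rho\Big)\Big|\ls_\varphi s_*T^{-3}+\log(\rho+R)\,\Lambda^*(T).
\]
\end{lemma}

\begin{proof}
After integrating by parts it suffices to consider the components $\Omega^J\phi$, so we may ignore $\mathbf B$. Let $\zeta$ be the backward solution of $\Box\zeta=\rho^{-4}\varphi((\cdot-p)/\rho)$. It is supported in $|v-T|\le6\rho$. For $r\ls\rho$ it is smooth on the scale $\rho$ and of size $\rho^{-2}$. For $r\ge\rho$, scaling and the smoothness of free waves up to null infinity \cite{Fr} give
\[
\xi:=r\zeta=\rho^{-1}F\Big(\frac{v-T}\rho,\frac\rho r,\omega\Big),
\]
where all derivatives of $F$ are bounded.

We first correct $\zeta$ to account for the growth of $\mu$. In this paragraph we use the coordinates $(v,r,\omega)$, in which $r\Box r^{-1}=2\pa_v\pa_r+\pa_r^2+r^{-2}\Delta_\omega$. Put
\[
r\tilde\zeta=\xi+\nu\xi_r,\qquad \nu=-\tfrac12\chi(r/4\rho)\mu(r).
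\]
Since $\Box\zeta=0$ on the support of $\nu$, a direct computation gives
\begin{multline*}
r\big((\Box+g^\omega\Delta_\omega)\tilde\zeta-\Box\zeta\big)=(1-\chi(r/4\rho))\,g^\omega\Delta_\omega\xi\\
+2\nu'(\xi_{vr}+\xi_{rr})+\nu''\xi_r+\nu g^\omega\Delta_\omega\xi_r .
\end{multline*}
This is supported in $r\ge R$ and is $O(\rho^{-1}r^{-3}\log(\rho+R))$.

Put $J^\alpha=h^{\alpha\beta}\pa_\beta\Phi+\mathbf A^\alpha\Phi$. The support of $\tilde\zeta$ misses that of $\mathbf f$, and it is covered by $O(\rho)$ slabs $\Sigma_j$. Also, $\Sigma_{j,n}$ has volume $O(n^2)$. Hence \eqref{sys} yields
\[
\la\Phi,\Box\zeta\ra=\la J^\alpha,\pa_\alpha\tilde\zeta\ra+O\big(\log(\rho+R)\Lambda^*(T)\big).
\]
By a partition of unity in $v$ we write $\tilde\zeta=\rho^{-1}\sum\zeta_j$, with $O(\rho)$ terms. Each $\zeta_j$ is supported in $\Sigma_j$ and satisfies
\[
|\zeta_j|+|\nabla\zeta_j|+|\Omega\zeta_j|+r|L_-\zeta_j|\ls r^{-1}\qquad\text{for } r\ge R .
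\]
By \eqref{S}, on the support of $J$ we therefore have
\[
\pa_\alpha\zeta_j=\frac{\pa_\alpha v}{v+s'}\,S\zeta_j+O(r^{-2}).
\]
Since $|J|\ls r^{-2}|\nabla\Phi|$, the error contributes $O(\Lambda(j))$ to $\la J^\alpha,\pa_\alpha\zeta_j\ra$. The main term contributes
\[
-\int\frac{\pa_\alpha v}{v+s'}\,\zeta_j\,(S+3)J^\alpha .
\]
Here $(S+3)J^\alpha=h^{\alpha\beta}\pa_\beta S\Phi+O(r^{-2})(|\nabla\Phi|+|S\Phi|)$. We integrate $\pa_\beta$ by parts and apply \eqref{slab}, which bounds the main term by a multiple of
\[
T^{-1}\int_{\Sigma_j\cap\{r\ge R\}}r^{-3}\big(|\nabla\Phi|+|S\Phi|\big)\ls s_*T^{-3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:three}
Let $R$ be large. For $T\gg s_*$ and $1\le\rho\le T/1000$ we have
\[
\Lambda(T)+e(\rho,T)\ls s_*T^{-3}.
\]
\end{proposition}

\begin{proof}
In $\cQ_{2\rho}$ the field $S/T$ is uniformly time-like, and $|P_1\Phi|\ls R^{-1/2}r^{-1}|D\Phi|$. As in the $L^2$ gradient bounds of \cite{MTT}, we multiply $P_1\Phi$ by $\eta^2\Phi$, where $\eta$ is a cutoff adapted to $\cQ_\rho\subset\cQ_{2\rho}$, and integrate by parts. With Hardy's inequality this gives
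\[
\|D\Phi\|_{L^2(\cQ_\rho)}\ls T^{-1}\|S\Phi\|_{L^2(\cQ_{2\rho})}+\rho^{-1}\|\Phi\|_{L^2(\cQ_{2\rho})}.
\]
We bound the first term by \eqref{ball}. In the second, $\Phi$ differs from its mollification on the scale $\delta\rho$ by $O(\delta\rho\|\nabla\Phi\|_{L^2(\cQ_{4\rho})})$, and Lemma~\ref{l:low} applies to the mollification. For a fixed small $\delta$ we obtain
\begin{equation}\label{iter}
e(\rho,T)\le C\rho^{-\frac18}s_*T^{-3}+C\rho^{-1}\log(\rho+R)\Lambda^*(T)+\tfrac12e(4\rho,T).
\end{equation}

By \eqref{two} we have $e(\rho,T)\ls\rho^{-1}T^{-2}$ for $\rho\le T/40$. For $\rho\approx T$ this is $O(T^{-3})$. Summing \eqref{iter} over dyadic $\rho$ therefore gives
\begin{equation}\label{sum}
\sum_{R\le\rho\le T/1000}e(\rho,T)\ls s_*T^{-3}+R^{-\frac12}\Lambda^*(T).
\end{equation}

The one dimensional Sobolev inequality in $r$ shows that
\[
\|\Phi\|_{L^2(\Sigma_T\cap\{\rho\le r\le2\rho\})}\ls\rho^{\frac12}\|D\Phi\|_{L^2(\cQ_{4\rho})}.
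\]
By Cauchy--Schwarz, the terms of $\Lambda(T)$ with $\rho\le n<2\rho$ then add up to $O(e(4\rho,T))$. The terms with $n\gtrsim T$ add up to $O(T^{-2})$ by Proposition~\ref{p:conf}, and to $O(s_*T^{-3})$ by \eqref{slab}. Hence $\Lambda(T)\ls T^{-2}$ for all $T\ge1$, while by \eqref{sum},
\[
\Lambda(T)\ls s_*T^{-3}+R^{-\frac12}\Lambda^*(T),\qquad T\gg s_* .
\]
So for any $T_0$ the quantity $Y=\sup_TT^2\min(T,T_0)\Lambda(T)$ is finite, and it satisfies $Y\ls s_*+R^{-1/2}Y$. Absorbing the last term and letting $T_0\to\infty$ proves the bound for $\Lambda$. Iterating \eqref{iter} then proves the bound for $e$.
\end{proof}

We now fix $R$, and return for a moment to the original time coordinate. The preceding arguments apply with any smaller integer in place of $k$. Combining \eqref{two} with Proposition~\ref{p:three} and interpolating, we conclude that
\begin{equation}\label{ker}
\|E_Rf\|_{H^{\sigma+1}(|t-i|\le1,\ r\le R_1)}\ls_{R_1}\frac{\la j\ra}{\la i\ra\la i-j\ra^2}\,\|f\|_{H^\sigma},\qquad 0\le\sigma\le k,
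\end{equation}
for $f$ supported in $|t-j|\le1$, $r\le R_1$, $t\ge0$. Here and below, support conditions are replaced by smooth cutoffs before interpolating.

\subsection{The one dimensional reduction}
We continue with the translated coordinates and the normalization of \eqref{sys}.

\begin{proposition}\label{p:cone}
Let $k\ge4$ and $r\ge1$. Then $|\phi|\ls v^{-1}u^{-1/2}$. If $u\gg s_*$ and $\mu$ is bounded, then $|\phi|\ls s_*v^{-1}u^{-2}$. For unbounded $\mu$ the last bound holds with an extra factor $\log u$.
\end{proposition}

\begin{proof}
It suffices to estimate $\psi$ in $H^2(\mathbb S^2)$. The first bound follows from \eqref{trace} if $r\ge t/20$. If $r\le t/20$, it follows from \eqref{two} and $\|\psi\|_{H^2(\mathbb S^2)}\ls r^{1/2}\|D\Phi(t)\|_{L^2(|x|\le r)}$.

For the second bound, let $J^\alpha=h^{\alpha\beta}\pa_\beta\phi$, and let $J^\pm$ be its components along $L_\pm$. Then
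\[
r\pa_\alpha J^\alpha=L_+(rJ^+)+L_-(rJ^-)+O(|J|_\Omega).
\]
We eliminate $L_+$ using \eqref{S}. For $v\gg s_*$ this gives $r\Box\phi=F_0+L_-F_1$, where
\[
\|F_0\|_{H^2}+r^{-1}\|F_1\|_{H^4}\ls r^{-2}(1+|\mu|)\|(\Phi,\nabla\Phi)\|_{L^2}+(rv)^{-1}\|S\Phi\|_{L^2}.
\]
All norms here are taken on the unit sphere.

On spherical harmonics of degree $l$, the retarded solution is
\[
\psi_l(u,v)=-\frac14\int_u^v\int_1^u\mathsf P_l(z)\,(r\Box\phi)_l(u_1,v_1)\,du_1\,dv_1 .
\]
Here $\mathsf P_l$ is the Legendre polynomial, $2r_1=v_1-u_1$, and
\[
z=1-\frac{(u-u_1)(v-v_1)}{2rr_1}\in[-1,1].
\]
We have $|\mathsf P_l|\le1$, $|\mathsf P_l'|\le l^2$ and $|\pa_{u_1}z|\le r_1^{-1}$. Integrating by parts in $u_1$ gives
\[
\|\psi(u,v)\|_{H^2}\ls\int_u^v\int_1^u\big(\|F_0\|_{H^2}+r_1^{-1}\|F_1\|_{H^4}\big)\,du_1\,dv_1+\int_u^v\|F_1(u,v_1)\|_{H^2}\,dv_1 .
\]
By Proposition~\ref{p:three} and \eqref{slab}, each unit interval in $v_1$ contributes $O(s_*v_1^{-3})$ to the double integral. If $\mu$ is unbounded there is an extra factor $\log v_1$. The sum is $O(s_*rv^{-1}u^{-2})$, with an extra factor $\log u$ in the latter case.

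In the single integral we spend one derivative to restrict to the cone. A dyadic region $r_1\approx\lambda\ll u$ contributes $O(\lambda^{1/2}e(4\lambda,u))=O(\lambda^{1/2}s_*u^{-3})$. The region $r_1\gtrsim u$ occurs only if $r\gtrsim u$. It contributes $O(u^{-2})$, because $\|u\nabla\Phi(t)\|_{L^2}\ls1$. The total is again $O(s_*rv^{-1}u^{-2})$.
\end{proof}

\section{From local energy decay to Price's law}\label{s:glue}

Here we prove Theorem~\ref{main}. The decomposition below is modeled on Morawetz's proof of exponential decay \cite{Mo2}. The way we use it is related to Jaffard's theorem \cite{Ja} that polynomial off-diagonal decay of a matrix is inherited by its inverse. Constants may now depend on $R_1$, which we take to be at least $8R$.

\subsection{Splitting the solution}
Let $\phi=Ef$, with $f$ supported in $\R^+\times K$. Let $\theta_j=\theta(t-j)$ be a smooth partition of unity with $\operatorname{supp}\theta\subset(-1,1)$. Put $\eta=\chi(r/4R)$ and $\tilde\eta=\chi(r/2R)$. Since $P=P_R$ on the support of $\tilde\eta$, we have $\eta\phi=E_RF$ with $F=\eta f+[P,\eta]\phi$. Hence
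\[
\phi=\sum_j\phi_j,\qquad \phi_j=\theta_j(1-\eta)\phi+\tilde\eta E_R(\theta_jF).
\]
The function
\[
P\phi_j=\theta_j(1-\eta)f+[P,\theta_j(1-\eta)]\phi+\theta_jF+[P,\tilde\eta]E_R(\theta_jF)
\]
is supported in $\R\times K$, and all the commutators are of first order. Therefore \eqref{ker} gives, without loss of derivatives,
\begin{equation}\label{piece}
\|\phi_j\|_{H^{\sigma+1}(K_i)}+\|\theta_iP\phi_j\|_{H^\sigma}\ls\frac{\la j\ra\,a_j^\sigma}{\la i\ra\la i-j\ra^2},
\end{equation}
where $a_j^\sigma=\|\phi\|_{H^{\sigma+1}(K_j)}+\|\theta_jf\|_{H^\sigma}$.

For any integer $J$, the function $\phi-\sum_{j\le J}\phi_j$ vanishes for $t\le J$. Applying $EP$ to it we obtain
\begin{equation}\label{split}
\phi=\sum_{j\le J}\phi_j+\sum_{i\ge J}E(\theta_if)-\sum_{j\le J\le i}E(\theta_iP\phi_j).
\end{equation}

\subsection{An integrable decay rate}
Denote by $\mathsf U(\alpha,m)$ the statement that, uniformly in $n$ and $s$,
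\[
\|Ef\|_{H^{\sigma+1}(K_n)}\ls\la n-s\ra^{-\alpha}\|f\|_{H^{\sigma+m}},\qquad \operatorname{supp}f\subset K_s,\quad 0\le\sigma\le k-m .
\]

\begin{lemma}\label{l:int}
Under the hypotheses of Theorem~\ref{main}, with $d\le k$, the bound $\mathsf U(\beta\alpha,\beta\ell)$ holds for all $0<\alpha<1$ and $1\le\beta\le2$.
\end{lemma}

\begin{proof}
By interpolation it suffices to treat $\beta=1$ and $\beta=2$. We normalize $f$ and assume that $T=n-s$ is large. We take $J\in[s+T/3,s+T/2]$, so that the second sum in \eqref{split} vanishes.

Let $\beta=1$. By \eqref{le1} the sequence $a_j^{\sigma+\ell_2}$ is square summable. The first sum in \eqref{split} is then $O(T^{-3/2})$ in $H^{\sigma+1}(K_n)$. Now average \eqref{split} over $J$. The last sum becomes
\[
E\Big(\sum_{j\le i}c_{ij}\,\theta_iP\phi_j\Big),\qquad 0\le c_{ij}\ls\min(1,\la i-j\ra/T).
\]
By \eqref{piece} and Young's inequality, the argument of $E$ is $O(T^{-1}\log T)$ in $H^{\sigma+\ell_2}$. We conclude by \eqref{le2}.

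Let $\beta=2$, and take $J=s+\lfloor T/2\rfloor$. We use the case $\beta=1$ both for $a_j^{\sigma+\ell}$ and for $E$ in \eqref{split}. This gives the bound
\[
\sum_{s-1\le j\le J\le i\le n+1}\la n-i\ra^{-\alpha}\la i-j\ra^{-2}\la j-s\ra^{-\alpha}\ls T^{-2\alpha}\log T ,
\]
as one sees by separating $i-j\le T/4$ from $i-j>T/4$. Since $\alpha<1$ is arbitrary, the logarithm is harmless.
\end{proof}

\subsection{The final decay bound}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiplying $\phi$ by $\chi(t)$ and enlarging $R_1$, we reduce the problem to the case $\phi=Ef$. Let $\kappa_{\sigma+d}=1$. Choose $1<\gamma<\beta<2$ with $3\beta\ell\le d$. By Lemma~\ref{l:int}, $\mathsf U(\gamma,\beta\ell)$ holds. Applying it to each $\theta_jf$ gives
\[
a_n^{\sigma+2\beta\ell}\ls\la n\ra^{-\gamma}.
\]

Suppose now that $a_j^{\sigma'+\beta\ell}\ls\la j\ra^{-p}$, where $p\ne2$ and $\sigma'+\beta\ell\le\sigma+d$. We use \eqref{split} with $J=\lfloor n/2\rfloor$, together with \eqref{piece} and $\mathsf U(\gamma,\beta\ell)$. Separating $j\ge n/4$ from $j<n/4$, we get
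\begin{align*}
a_n^{\sigma'}&\ls n^{-3}+n^{-1}\sum_{0\le j\le J\le i\le n+1}\la n-i\ra^{-\gamma}\la i-j\ra^{-2}\la j\ra^{1-p}\\
&\ls n^{-3}+n^{-p-\gamma}\log n+n^{-3}\sum_{0\le j\le n}\la j\ra^{1-p}\ \ls\ n^{-\min(3,p+1)} .
\end{align*}
We apply this first with $p=\gamma$ and then with $p=\gamma+1$. The result is $a_n^\sigma\ls\la n\ra^{-3}$. Since $R_1$ is arbitrary, an energy estimate for a cutoff of $\phi$ on a unit time interval turns this into \eqref{price}.

For (b) we take $\sigma=4$. In $r\le R_1$ the bound follows from (a). For $r\ge R_1$ we have $\phi=\sum_jE_R(\theta_jF)$, with $\|\theta_jF\|_{H^4}\ls\la j\ra^{-3}$. We apply Proposition~\ref{p:cone} to each term, with $s=j$. Let $U=\la t-r\ra$. The terms with $j\ll U$ contribute
\[
\ls\sum_j\la j\ra^{-2}\la t\ra^{-1}U^{-2},
\]
with an extra logarithm if $\mu$ is unbounded. The other terms contribute
\[
\ls U^{-3}\sum_{1\le i\ls U}i^{-\frac12}(i+r)^{-1}\ls U^{-2}(U+r)^{-1}.
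\]
This proves \eqref{cone}.
\end{proof}

\section{Examples and optimality}\label{s:ex}

\subsection{Backgrounds with local energy decay}
For nontrapping, slowly varying metrics, criteria for local energy decay without loss are given in \cite{MST}. Whenever such an estimate and \eqref{coef} hold, Theorem~\ref{main} gives Price's law in the energy space.

For the nonstationary perturbations of slowly rotating Kerr metrics considered in \cite[Section~4]{MTT}, weak local energy decay holds, so we may take $\ell=3$. If these metrics also satisfy \eqref{coef}, any $d>9$ is allowed.

On Schwarzschild itself the loss at the energy level is arbitrarily small \cite{MMTT}. Interpolating with weak local energy decay of very high order shows that Definition~\ref{d:le} holds for every $k$ and every $\ell>0$. Hence \eqref{price} holds there for every $d>0$.

\subsection{The number of derivatives}
Losses $\ell>0$ are unavoidable in the presence of degenerate trapping, see \cite{BCMP}. The following converse to Theorem~\ref{main} shows that the factor $3$ cannot be lowered on any stationary background with bounded solutions.

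\begin{proposition}
Let $P$ be stationary, and assume the uniform bound $\mathsf U(0,0)$. If \eqref{price} holds with some $d\le k$, then $P$ has local energy decay with every loss $\ell>d/3$.
\end{proposition}

\begin{proof}
By translation invariance, \eqref{price} gives $\mathsf U(3,d)$. Interpolation with $\mathsf U(0,0)$ gives $\mathsf U(\alpha,\alpha d/3)$ for $0\le\alpha\le3$. For $\alpha>1/2$ the sequence $\la n\ra^{-\alpha}$ is square summable. Hence \eqref{le1} and \eqref{le2} hold with $\ell_1=\ell_2=\alpha d/3$.
\end{proof}

\subsection{The scaling derivative}
Finally we show that the single scaling derivative in \eqref{coef} cannot be dropped, and that its decay rate cannot be weakened.

\begin{proposition}
Let $2\le\gamma<3$. There is a smooth radial function $a$, with $|\pa^Ia|\ls\la r\ra^{-\gamma}$ for all $I$ and $|Sa|\ls\la r\ra^{1-\gamma}$, such that $P=\Box+\pa_ta\pa_t$ has the following properties. It satisfies Definition~\ref{d:le} with $k=\ell=0$, and it has a solution with $C_0^\infty$ data for which
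\[
\|\phi[t]\|_{(H^1\times L^2)(r\le1)}\approx t^{-\gamma}\qquad\text{as } t\to\infty .
\]
\end{proposition}

\begin{proof}
Let $H(v)=\chi(v/v_0)v^{-\gamma}\cos v$, with $v_0$ large. Choose $F\in C_0^\infty(0,3)$ with $F'=1$ on $[1,2]$. Define
\begin{gather*}
a=\frac{4\chi'(u)H'(v)}{1+\pa_t^2(\chi(u)H(v))},\\
r\phi=F(u)-F(v)+\pa_t\big(\chi(u)H(v)\big)-H'(u).
\end{gather*}
The function $a$ is supported in $1\le u\le2$, $v\ge v_0$, and it obeys the stated bounds. On this set its denominator equals $\pa_t(r\phi)$. Therefore
\[
L_+L_-(r\phi)=\pa_t\big(4\chi'(u)H'(v)\big)=\pa_t\big(a\,\pa_t(r\phi)\big),
\]
which says that $P\phi=0$.

Near the axis $r\phi=(F-H')(u)-(F-H')(v)$, so $\phi$ is smooth. Its data are compactly supported. For $r\le1$ and large $t$,
\[
\phi=-2t^{-\gamma}\cos t\,\frac{\sin r}r+O(t^{-\gamma-1})\qquad\text{in } C^1 .
\]
This gives the stated rate. Finally, $P$ satisfies \eqref{unif} with $R\approx v_0$. So \eqref{two} holds uniformly under time translations, and it implies \eqref{le1} and \eqref{le2} with $k=\ell=0$.
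\end{proof}

\end{document}
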